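\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\re}{\operatorname{Re}}

\title{Localizing algebras and Burnside's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that there is a proper, weakly closed, transitive algebra on Hilbert space such that both the algebra and its adjoint are localizing. Thus Lomonosov's version of Burnside's theorem does not extend to localizing algebras. The algebra contains no nonzero compact operator, which solves a problem of Lacruz and Rodr\'{\i}guez-Piazza. Next, Lomonosov's inequality is strengthened for every proper weakly closed algebra on a complex Banach space: the essential norm can be replaced by the values of the operator and its adjoint on a bounded number of vectors. It follows that, on a reflexive space, a transitive localizing algebra is dense whenever the localizing operators and their adjoints can be chosen to converge strongly. Finally, a second problem of Lacruz and Rodr\'{\i}guez-Piazza, on diagonal operators, is solved.
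\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let \(E\) be a complex Banach space, let \(\B(E)\) be its algebra of bounded operators, and write \(\ball(\mathcal X)\) for the closed unit ball of a subspace \(\mathcal X\subseteq\B(E)\). Following Lomonosov, Radjavi and Troitsky \cite{LRT}, we call \(\mathcal X\) {\em localizing} if some closed ball \(B\subseteq E\setminus\{0\}\) has this property: every sequence in \(B\) has a subsequence \((x_j)\) for which there are \(X_j\in\ball(\mathcal X)\) such that \((X_jx_j)\) has a nonzero limit in norm.

An algebra \(\A\subseteq\B(E)\) is {\em transitive} if \(\A x\) is dense for every \(x\neq0\). The terms {\em weakly closed} and {\em weakly dense} refer to the weak operator topology, and \(\A^*\) is the algebra of the adjoints of the members of \(\A\). In finite dimensions, Burnside's theorem says that \(\B(E)\) is the only transitive algebra. Lomonosov \cite{L73,L91} found two extensions of this fact; for the first one see also \cite[Chapter 8]{RR}.

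\begin{theorem}\label{lom}
Let \(\A\) be a proper, weakly closed subalgebra of \(\B(E)\).
\begin{enumerate}
\item If \(\A\) is transitive then it contains no nonzero compact operator.
\item There are nonzero \(x\in E^*\) and \(\varphi\in E^{**}\) such that \(|\varphi(A^*x)|\le\|A\|_e\) for all \(A\in\A\), where \(\|\cdot\|_e\) is the essential norm.
\end{enumerate}
\end{theorem}

\noindent
The second assertion is known as Lomonosov's inequality. It was developed further by Brown \cite{brown} and Simoni\v{c} \cite{simonic}, among others.

An algebra that contains a nonzero compact operator is localizing, and localization can replace compactness in the following result from \cite{LRT}.

\begin{theorem}\label{quasi}
No nonzero quasinilpotent operator commutes with a transitive localizing algebra.
\end{theorem}

\noindent
One would like to know whether it can also replace compactness in Theorem \ref{lom}, that is, whether every transitive localizing algebra is weakly dense. Lacruz and Rodr\'{\i}guez-Piazza \cite{LR} studied several natural algebras on Hilbert space and found localization only in the presence of compact operators. They were led to a more basic question.

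\begin{problem}\label{prob}
Can an algebra \(\A\) on a Hilbert space be localizing when zero is the only compact operator in the weak closure of \(\ball(\A)\)?
\end{problem}

Proper, weakly closed, transitive algebras on Hilbert space are now known to exist. The first one is due to OpenAI \cite{openai} (see also \cite{MT}), and it was followed by a negative solution of the invariant subspace problem \cite{claude,tao}. The algebra in \cite{openai} is the commutant of a nonzero quasinilpotent operator. By Theorem \ref{quasi}, no example of that kind is localizing. Our first result answers both questions by an elementary construction that does not depend on those works.

\begin{theorem}\label{main1}
There are a separable Hilbert space \(H\) and a proper, unital, weakly closed subalgebra \(\A\) of \(\B(H)\) with the following properties.
\begin{enumerate}
\item \(\A\) is transitive.
\item For every weakly compact set \(\mathcal W\subseteq H\setminus\{0\}\) there is a norm compact subset of \(H\setminus\{0\}\) that meets \(\ball(\A)x\) for all \(x\in\mathcal W\). In particular, \(\A\) is localizing with respect to every closed ball that omits the origin.
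\item \(\A^*\) is localizing.
\item \(\A\) contains no nonzero compact operator.
\end{enumerate}
\end{theorem}

Our second result is a restriction that every proper weakly closed algebra must obey. An algebra fails to be transitive exactly when it is annihilated by a tensor of rank one. We show that there is always a tensor of rank one that is a limit of annihilating tensors of {\em bounded rank}.

\begin{theorem}\label{main2}
Let \(\A\) be a proper, weakly closed subalgebra of \(\B(E)\). There are an integer \(r\) and bounded nets \((x^i_\alpha)\) in \(E^*\) and \((\varphi^i_\alpha)\) in \(E^{**}\), \(1\le i\le r\), with weak-\(\ast\) limits \(x^i\) and \(\varphi^i\), such that \(\sum_i x^i\otimes\varphi^i\) has rank one and
\[
\sum_{i=1}^r\varphi^i_\alpha(A^*x^i_\alpha)=0\qquad\text{for all \(A\in\A\) and all }\alpha .
\]
When \(E\) is reflexive, the nets can be taken to be sequences.
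\end{theorem}

\noindent
On Hilbert space this gives the following inequality.

\begin{corollary}\label{ineq}
Let \(\A\) be a proper, weakly closed algebra on a Hilbert space. There are nonzero vectors \(x,y\), an integer \(r\), and weakly null sequences \((u^i_n)\), \((v^i_n)\), \(1\le i\le r\), such that
\[
|\langle Ax,y\rangle|\le\sum_{i=1}^r\bigl(\|Au^i_n\|+\|A^*v^i_n\|\bigr)\qquad\text{for all \(A\in\A\) and all }n .
\]
\end{corollary}

\noindent
Lomonosov's inequality follows by fixing \(A\), letting \(n\to\infty\) and rescaling \(x\). The gain is that \(A\) may now depend on \(n\), as it does in the definition of a localizing algebra. Let us call a sequence of operators \((X_j)\) {\em doubly convergent} if both \((X_j)\) and \((X_j^*)\) converge strongly.

\begin{corollary}\label{dense}
Let \(\A\) be a transitive localizing algebra on a reflexive space. If the sequences \((X_j)\) in the definition can always be chosen doubly convergent, then \(\A\) is weakly dense.
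\end{corollary}

\noindent
Constant sequences give back the first part of Theorem \ref{lom} on reflexive spaces, here without any fixed point theorem. Theorem \ref{main1} shows that the convergence hypothesis cannot be removed.

Lacruz and Rodr\'{\i}guez-Piazza \cite[Section 4]{LR} also asked whether, for the algebra generated by a diagonal operator, localization forces a rank one operator, or at least a nonzero compact one, into the weak closure of the unit ball. The answer is as follows.

\begin{theorem}\label{main3}
If the unital algebra generated by a diagonal operator on \(\ell^2\) is localizing, then the weak closure of its unit ball contains a nonzero compact operator. It need not contain a nonzero operator of finite rank.
\end{theorem}

In section \ref{constr} we construct the algebra of Theorem \ref{main1}, and in section \ref{trans} we verify its properties. Section \ref{rank} contains the proofs of Theorem \ref{main2} and its corollaries, and section \ref{diag} the proof of Theorem \ref{main3}. The last two sections can be read independently of the construction.

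\section{Construction of the algebra}\label{constr}
\noindent
We define \(\A\) by prescribing an invariant graph in \(H\oplus H\), as Arveson's analysis of transitive algebras \cite{arveson} suggests. The graph is built from operators that act on the right end of a tensor, and the members of \(\A\) from operators that act on the left end. This is modelled on the familiar fact that left and right semicircular operators on the full Fock space commute \cite{VDN}.

Let \(\Gamma=\{1,2\}\times\{1,2\}\), let \(V\) be a Hilbert space with orthonormal basis \((e_c)_{c\in\Gamma}\), and let \(U=\mathbb Co\oplus(V\otimes V)\), where \(o\) is a unit vector. Put \(U_0=S_0=\mathbb C\Omega\), where the unit vector \(\Omega\) is the empty tensor, and for \(j\ge1\) put
\[
U_j=U^{\otimes j},\qquad R_j=U_{j-1}\otimes V,\qquad S_j=R_j\otimes V .
\]
We identify \(x\in U_{j-1}\) with \(x\otimes o\in U_j\), so that
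\[
U_j=U_{j-1}\oplus S_j=S_0\oplus\dots\oplus S_j .
\]
For \(t\in S_j\), \(j\geq1\), define \(t^c\in R_j\) by \(t=\sum_ct^c\otimes e_c\). We write \(|\cdot|\) for the Euclidean norms on these finite dimensional spaces and for the corresponding norms of functionals and operators.

Let \(S\) and \(R\) be the Hilbert sums of the spaces \(S_j\) and of the spaces \(R_j\) with the weighted norms
\[
\|s\|^2=\sum_{j\ge0}4^j|s_j|^2,\qquad\|r\|^2=\sum_{j\ge1}\frac{|r_j|^2}{(j!)^2},
\]
and let \(H=S\oplus R\). The finitely supported vectors form subspaces \(S_{00}\) and \(R_{00}\). Let \(P_m\) be the projection of \(S\) onto \(U_m\), and let \(Q_m\) be the projection of \(R\) onto \(R_1\oplus\dots\oplus R_m\). A functional \(f\in U_m^*\) is extended by zero on the orthogonal complement of \(U_m\) in \(H\). We put \(\omega=\langle\cdot,\Omega\rangle\).

For \(c\in\Gamma\), define \(K_c\colon S\to R\) by
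\[
(K_cs)_j=P_{j-1}s\otimes e_c+s_j^c\in R_j,\qquad j\ge1 .
\]
Since \(|(K_cs)_j|\le\sqrt2\,|P_js|\), the operator \(K_c\) is bounded and \(Q_mK_c=Q_mK_cP_m\).

\begin{lemma}\label{indep}
If \(t_c\in S\) and \(\sum_cK_ct_c=0\), then \(t_c=0\) for all \(c\).
\end{lemma}

\begin{proof}
The \(j\)th coordinate gives \(\sum_c|P_{j-1}t_c|^2=|\sum_c(t_c)_j^c|^2\). The left side is nondecreasing in \(j\) and the right side tends to zero.
\end{proof}

Consider the closed subspace
\[
G=\{(t_1+K_{11}t_1+K_{12}t_2,\;t_2+K_{21}t_1+K_{22}t_2)\colon t_1,t_2\in S\}
\]
of \(H\oplus H\), and the unital, weakly closed algebra
\[
\A=\{A\in\B(H)\colon(A\oplus A)G\subseteq G\}.
\]
Write the blocks of \(A\in\B(H)\) as \(A_{SS},A_{SR},A_{RS},A_{RR}\), the first index being the target. The {\em defects} of \(A\) are the operators from \(S\) to \(R\) given by
\[
\Delta_{pq}(A)=\delta_{pq}A_{RS}+A_{RR}K_{pq}-K_{pq}A_{SS}-\sum_{i=1}^2K_{pi}A_{SR}K_{iq}.
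\]
For \(s\in S\) and \(g_{pq}=\delta_{pq}s+K_{pq}s\), direct substitution shows that
\begin{equation}\label{column}
(Ag_{1q},Ag_{2q})\in G\iff\Delta_{1q}(A)s=\Delta_{2q}(A)s=0 .
\end{equation}
The pairs \((g_{1q},g_{2q})\) span \(G\), so \(A\in\A\) if and only if its four defects vanish.

We call \(A\) {\em split} if it leaves both \(S\) and \(R\) invariant. For split operators,
\[
\Delta_c(A)=AK_c-K_cA,\qquad\Delta_c(AA')=\Delta_c(A)A'+A\Delta_c(A').
\]
The projection onto \(R\) has defects \(K_c\ne0\). Hence \(\A\neq\B(H)\).

Our first supply of elements of \(\A\) consists of operators that are nearly of rank one.

\begin{lemma}\label{rankone}
Let \(f\in U_m^*\) and let \(z\in S\) satisfy \(P_mz=0\). There is an operator \(W=f(\cdot)z+W'\) in \(\A\) such that \(W'\) leaves every \(S_j\) and every \(R_j\) invariant, vanishes on \(U_m\), and satisfies \(\|W'\|\le2^{-m}|f|\,\|z\|\).
\end{lemma}

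\begin{proof}
Suppose first that \(z\in S_j\) with \(j>m\). Define \(b\colon R_j\to R_j\) and \(a\colon U_j\to S_j\) by
\[
b(x\otimes e_c)=f(x)z^c,\qquad a(x+t)=f(x)z+(b\otimes I)t,
\]
for \(x\in U_{j-1}\) and \(t\in S_j\). Then \(|b|\le|f||z|\) and \(|a|\le\sqrt2|f||z|\). Let \(W\) act as \(a\otimes I\) on \(U_j\otimes U_i\) for \(i\ge0\); these definitions are compatible with the identifications. On \(R\), let \(W\) be zero on \(R_i\) for \(i<j\), \(b\) on \(R_j\), and \(a\otimes I\) on \(R_{j+i}=U_j\otimes R_i\) for \(i\ge1\).

We compare \(K_cWs\) with \(WK_cs\). Their coordinates below \(j\) vanish. Their coordinates above \(j\) agree, since there \(K_c\) does not affect the factor \(U_j\). If \(P_js=x+t\) as above, then both have \(j\)th coordinate \(f(x)z^c+bt^c\). The operator \(W'=W-f(\cdot)z\) is zero on \(U_{j-1}\), is \(b\otimes I\) on \(S_j\), and is \(a\otimes I\) on the later \(S_i\). Thus it preserves all the summands and \(\|W'\|\le\sqrt2|f||z|\). In particular \(W\) is bounded, and \(W\in\A\).

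For general \(z\), add the operators associated with its coordinates and use \(\sum_{j>m}|z_j|\le2^{-m}\|z\|/\sqrt3\).
\end{proof}

\begin{lemma}\label{trunc}
If \(s\in S\) and \(0<\|s\|\le2^{m-1}|P_ms|\), then there is a split operator \(X\in\A\) with \(Xs=P_ms\) and \(\|X\|\le2+2\|s\|/|P_ms|\).
\end{lemma}

\begin{proof}
Put \(x=P_ms\) and \(z=s-x\), and choose \(f\in U_m^*\) with \(f(x)=1\) and \(|f|=1/|x|\). The operator of Lemma \ref{rankone} satisfies \((I+W)x=s\) and \(\|W'\|\le1/2\). Since \(f\circ W=0\), we have \(W^n=(W')^{n-1}W\), and so \(\|W^n\|\le2^{-n}+2^{1-n}|f|\|z\|\) for \(n\geq1\). Take \(X=\sum_{n\ge0}(-W)^n\).
\end{proof}

Next we introduce operators that change the beginning of a tensor. Given \(m\) and \(y\in U_m\), let \(L_y\) be the split operator \(w\mapsto y\otimes w\), which maps \(U_j\) into \(U_{m+j}\) and \(R_j\) into \(R_{m+j}\). It depends on \(m\) as well as on \(y\), and \(\|L_y\|\le2^m|y|\). The coordinates of \(K_cL_ys\) above \(m\) are those of \(L_yK_cs\), and the others depend only on \(P_mL_ys=\omega(s)y\). Therefore
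\begin{equation}\label{prefix}
K_cL_ys=L_yK_cs+\omega(s)\,Q_mK_cy .
\end{equation}
Take \(m=1\) and \(\nu=o-\sum_ce_c\otimes e_c\), and put \(N=L_\nu\). Since \(Q_1K_c\nu=e_c-e_c=0\), we have \(N\in\A\). Also \(\omega\circ N=\omega\). Moreover \(N\) maps \(R_j\) into \(R_{j+1}\) with norm \(\sqrt5/(j+1)\), so that {\em the restriction of \(N\) to \(R\) is compact}.

For \(f\in U_m^*\) and \(l\ge m\), let \(J_{f,l}\) be the split operator that vanishes on \(Q_mR\) and satisfies
\[
J_{f,l}(y\otimes w)=f(y)N^lw,\qquad y\in U_m,\quad w\in S_{00}\cup R_{00}.
\]
Comparing weights gives
\begin{equation}\label{jnorm}
\|J_{f,l}\|\le(2\sqrt5)^l|f|,\qquad\|J_{f,l}|_R\|\le5^{l/2}\,\frac{m!}{l!}\,|f| .
\end{equation}
By \eqref{prefix}, both \(J_{f,l}K_c\) and \(K_cJ_{f,l}\) send \(y\otimes s\) to \(f(y)N^lK_cs\). Hence \(J_{f,l}\in\A\). Notice also that \(\omega\circ J_{f,l}=f\) and that \(J_{f,l}\) vanishes on \(U_m\cap\ker f\).

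Let \(\T=R_{00}+\sum_cK_cS_{00}\). The next lemma realizes every vector of \(\T\) as a defect.

\begin{lemma}\label{defect}
For every \(\rho\in\T\) and \(d\in\Gamma\) there is a split operator \(M\) such that, for all \(f\in U_m^*\) and \(l\ge m\),
\[
\Delta_c(MJ_{f,l})=\delta_{cd}\,f(\cdot)\rho,\qquad c\in\Gamma .
\]
If \(\rho=K_{d'}\Omega\) for some \(d'\in\Gamma\), then \(M\) can be taken to be a contraction.
\end{lemma}

\begin{proof}
By the product rule, it suffices to obtain \(\Delta_c(M)=\delta_{cd}\,\omega(\cdot)\rho\). The vectors \(\rho\) for which this is possible form a linear space. If \(\rho\in R_j\), then \(y=\rho\otimes e_d\in U_j\) satisfies \(Q_jK_cy=\delta_{cd}\rho\), and \(M=-L_y\) works by \eqref{prefix}. Thus the space contains \(R_{00}\).

The elementary tensors in \(o\) and the \(e_c\) form an orthogonal basis of \(H\), and all of them except \(\Omega\) have a factor from \(V\). Let \(\Theta\) replace the leftmost such factor \(e_c\) by \(\delta_{cd}e_{d'}\), and put \(\Theta\Omega=0\). This is a contraction that preserves every \(S_j\) and \(R_j\). A basis vector \(w\ne\Omega\) of \(S\) has at least two factors from \(V\), so the leftmost one is unchanged in every term of \(K_cw\). Hence \(\Theta K_cw=K_c\Theta w\). Since \(K_c\Omega=\sum_{j\ge0}o^{\otimes j}\otimes e_c\), we obtain
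\[
\Delta_c(\Theta)=\delta_{cd}\,\omega(\cdot)K_{d'}\Omega .
\]
Finally, let \(y\in U_m\). Because \(\omega\circ\Theta=0\), the product rule and \eqref{prefix} give \(\Delta_c(L_y\Theta)=\delta_{cd}\,\omega(\cdot)L_yK_{d'}\Omega\). The vector \(L_yK_{d'}\Omega\) differs from \(K_{d'}y\) by an element of \(R_{00}\), again by \eqref{prefix}.
\end{proof}

Call \(A_0\in\B(H)\) {\em elementary} if \(A_0=A_0(P_m\oplus Q_m)\) for some \(m\) and the range of \(A_0\) lies in \(S_{00}+\T\). A finite linearly independent set remains independent after applying \(P_m\oplus Q_m\) with \(m\) large. Thus the values of an elementary operator on such a set can be prescribed at will in \(S_{00}+\T\).

\begin{lemma}\label{correct}
Let \(A_0\) be elementary, and let \(s\in S_{00}\), possibly zero, satisfy \(\Delta_c(A_0)s=0\) for all \(c\). For every \(\varepsilon>0\) there is a split operator \(C\) such that
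\[
A_0-C\in\A,\qquad Cs=0,\qquad\|C|_R\|<\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose \(m\) as in the definition, and so large that \(s\in U_m\). Each \(\Delta_d(A_0)\) equals \(\Delta_d(A_0)P_m\), has range in \(\T\), and vanishes at \(s\). It is therefore a finite sum of operators \(f(\cdot)\rho\) with \(\rho\in\T\), \(f\in U_m^*\) and \(f(s)=0\). Let \(C\) be the sum, over all \(d\) and all these terms, of the operators \(MJ_{f,l}\) of Lemma \ref{defect}. Then \(C\) has the same defects as \(A_0\), and \(Cs=0\). The operators \(M\) do not depend on \(l\), so \(\|C|_R\|\to0\) as \(l\to\infty\) by \eqref{jnorm}.
\end{proof}

\section{Transitivity and localization}\label{trans}

\begin{proposition}\label{ptrans}
The algebra \(\A\) is transitive.
\end{proposition}

\begin{proof}
Let \(Y\ne\{0\}\) be a closed invariant subspace. First, \(Y\not\subseteq R\). Indeed, if \(0\neq r\in Y\cap R\), choose an elementary \(A_0\) with \(A_0r=\Omega\) and apply Lemma \ref{correct} with \(s=0\) to get \(\Omega-Cr\in Y\setminus R\). Every nonzero vector of \(S\) satisfies the hypothesis of Lemma \ref{trunc} for large \(m\). Hence \(Y\) contains a vector
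\[
x=s+r,\qquad0\ne s\in S_{00},\quad r\in R .
\]
By Lemma \ref{correct}, \(A_0x\in Y\) whenever \(A_0\) is elementary and its defects vanish at \(s\). By Lemma \ref{indep}, the four vectors \(g_{pq}=\delta_{pq}s+K_{pq}s\) are linearly independent. Let \(Z\) be their span.

Suppose that \(x\notin Z\). For every \(y\in S_{00}+R_{00}\) there is an elementary \(A_0\) with \(A_0Z=\{0\}\) and \(A_0x=y\). Its defects vanish at \(s\) by \eqref{column}, so \(y\in Y\). Hence \(Y=H\).

Suppose now that \(x=\sum_{p,q}\xi_{pq}g_{pq}\). Fix \(q\) with \((\xi_{1q},\xi_{2q})\ne(0,0)\), and put \((\eta_1,\eta_2)=(\xi_{2q},-\xi_{1q})\). For \(t\in S_{00}\), choose an elementary \(A_0\) such that, for \(p=1,2\),
\[
A_0g_{pq}=\eta_pt+\sum_i\eta_iK_{pi}t,\qquad A_0g_{pq'}=0\quad(q'\neq q).
\]
Again \eqref{column} applies. Since \(\sum_p\xi_{pq}\eta_p=0\), we get
\[
A_0x=\sum_{p,i}\xi_{pq}\eta_iK_{pi}t\in Y\cap R .
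\]
This vector depends injectively on \(t\), by Lemma \ref{indep}. So \(Y\cap R\) is infinite dimensional, and it contains a vector \(r'\notin Z\). The previous case applies to \(x+r'\).
\end{proof}

\begin{proposition}\label{ploc}
The algebra \(\A\) has property {\rm(2)} of Theorem \ref{main1}.
\end{proposition}

\begin{proof}
By transitivity, the weakly open sets \(\{x\colon|\omega(Ax)|>1\}\), \(A\in\A\), cover \(\mathcal W\). Take a finite subcover, given by \(A_1,\dots,A_k\). Choose \(m\) such that \(\|A_ix\|\le2^{m-1}\) for all \(i\) and all \(x\in\mathcal W\), and put \(\kappa=2+2^m\).

Let \(x\in\mathcal W\), and choose \(i\) with \(|\omega(A_ix)|>1\). Lemma \ref{trunc}, applied to the component of \(A_ix\) in \(S\), gives \(X\in\A\) with \(\|X\|\le\kappa\) such that \(XA_ix\) belongs to
\[
\mathcal Z=\{y\in U_m\oplus R\colon\|y\|\le2^{m-1}\kappa,\ |\omega(y)|\ge1\}.
\]
The operator \(N\) is compact on \(U_m\oplus R\), and \(\omega\circ N=\omega\). Hence the closure of \(N\mathcal Z\) is norm compact and omits the origin. It contains \(NXA_ix\), and it remains to divide by \(\kappa\|N\|\max_i\|A_i\|\).
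\end{proof}

\begin{proposition}\label{padj}
The algebra \(\A^*\) is localizing.
\end{proposition}

\begin{proof}
We claim that if \((z_n)\) in \(S\) and \((v_n)\) in \(R\) are weakly null, then the distances from \(\omega(\cdot)z_n\) and from \(\langle\cdot,v_n\rangle\Omega\) to \(\A\) tend to zero. By Lemma \ref{rankone}, the first distance is at most \(\|P_mz_n\|+2^{-m}\|z_n\|\) for every \(m\). For the second, let \(v\in R_j\). The defects of \(\langle\cdot,v\rangle\Omega\) are
\[
-\sum_if_{iq}(\cdot)K_{pi}\Omega,\qquad\text{where } f_c=\langle K_c\,\cdot,v\rangle\in U_j^*,\quad|f_c|\le\sqrt2\,\|v\|/j!\,.
\]
Cancelling these eight terms by Lemma \ref{defect} with \(m=l=j\), and using \eqref{jnorm}, we see that \(\langle\cdot,v\rangle\Omega\) is within \(12\cdot5^j\|v\|/j!\) of \(\A\). The claim follows because \(\sum5^j/j!<\infty\). Taking adjoints, the distances from \(\langle\cdot,z_n\rangle\Omega\) and \(\omega(\cdot)v_n\) to \(\A^*\) tend to zero.

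Now let \(\|x_n-\Omega\|\le1/2\). Passing to a subsequence, write \(x_n=x+z_n+v_n\) with \(z_n\) and \(v_n\) as above, \(|\omega(x)|\ge1/2\), and \(\|z_n\|\to\tau\). If \(\tau>0\), then \(\langle x_n,z_n\rangle\Omega\to\tau^2\Omega\). If \(\tau=0\), then \(x_n-\omega(x)^{-1}\omega(x_n)v_n\to x\). In both cases there is a bounded sequence \((X_n)\) in \(\A^*\) such that \((X_nx_n)\) has a nonzero limit, and we can rescale it into the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We saw in section \ref{constr} that \(\A\) is proper, unital and weakly closed. The three propositions give (1), (2) and (3). Property (4) follows from the first part of Theorem \ref{lom}.
\end{proof}

\section{Annihilating tensors of bounded rank}\label{rank}
\noindent
The proof of Theorem \ref{main2} combines graph transformations \cite{arveson} with the minimal vectors of Ansari and Enflo \cite{AE} and the associated functionals of Troitsky \cite{troitsky}. Its last step imitates Riesz's proof that a locally compact normed space is finite dimensional.

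Put \(F=E^*\). The algebra \(\A^*\) acts on \(F\), and coordinatewise on \(F^k\), which we endow with the sum norm. Invariance refers to this action, and limits in \(F\) and \(F^*\) are weak-\(\ast\) limits unless stated otherwise. A tensor \(\sum x^i\otimes\varphi^i\in F\otimes F^*\) is {\em annihilating} if \(\sum\varphi^i(A^*x^i)=0\) for all \(A\in\A\). Let \(\N\) be the set of all tensors \(\sum_{i=1}^rx^i\otimes\varphi^i\), with \(r\) arbitrary, such that \(x^i\) and \(\varphi^i\) are limits of bounded nets for which every \(\sum_{i=1}^rx^i_\alpha\otimes\varphi^i_\alpha\) is annihilating. Using products of directed sets, we see that \(\N\) is a linear space.

We argue by contradiction. Until the end of the proof of Theorem \ref{main2}, we assume that
\begin{equation}\label{hyp}
\N\text{ contains no tensor of rank one.}
\end{equation}
In particular, no tensor of rank one is annihilating, so every nonzero invariant linear manifold in \(F\) is norm dense.

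Fix \(x_0\in F\) with \(\|x_0\|=2\), and let \(B\) be the closed ball of radius one about \(x_0\). Let \(Y\) be an invariant linear manifold in some power of \(F\). Given linear maps \(P\colon Y\to F\) and \(L\colon Y\to F^k\) that commute with the action, with \(P\ne0\), we put
\[
\mu(P,L)=\inf\{\|Lg\|\colon g\in Y,\ Pg\in B\}.
\]
This number is finite because \(PY\) is dense. The maps need not be bounded.

\begin{lemma}\label{dual}
If \(\mu=\mu(P,L)>0\), then there are \(\varphi\in F^*\) and \(\psi\in(F^k)^*\) such that \(\|\varphi\|=1\), \(\re\varphi(x_0)\ge1\), \(\|\psi\|\le1\), and
\begin{equation}\label{euler}
\mu\,\varphi(Pg)=\psi(Lg),\qquad g\in Y .
\end{equation}
\end{lemma}

\begin{proof}
The linear manifold \(\{(Pg,Lg/\mu)\colon g\in Y\}\) misses the product of the interior of \(B\) with the open unit ball of \(F^k\). So a nonzero functional \((\varphi,-\psi)\) vanishes on the manifold and has positive real part on the product. This gives \(\|\varphi\|+\|\psi\|\le\re\varphi(x_0)\le2\|\varphi\|\). Hence \(\varphi\ne0\), and we divide by \(\|\varphi\|\).
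\end{proof}

\begin{lemma}\label{key}
Consider a family of pairs \((P_\alpha,L_\alpha)\) as above, with a common \(k\) and with \(\mu_\alpha=\mu(P_\alpha,L_\alpha)>0\). Let \(\varphi_\alpha,\psi_\alpha\) be given by Lemma \ref{dual}. Suppose that \(P_\alpha g_\alpha\in B\) and that the vectors \(L_\alpha g_\alpha/\mu_\alpha\) are bounded. Let \(h\) and \(\psi\) be the limits of \(L_\alpha g_\alpha/\mu_\alpha\) and \(\psi_\alpha\) along an ultrafilter. Then \(\sum_{i=1}^kh^i\otimes\psi^i\ne0\). In particular, \(h\ne0\).
\end{lemma}

\begin{proof}
Applying \eqref{euler} to \(A^*g_\alpha\), we see that the tensor
\[
P_\alpha g_\alpha\otimes\varphi_\alpha-\sum_{i=1}^k(L_\alpha g_\alpha/\mu_\alpha)^i\otimes\psi^i_\alpha
\]
is annihilating. Hence \(x\otimes\varphi-\sum h^i\otimes\psi^i\in\N\), where \(x\in B\) and \(\re\varphi(x_0)\ge1\). Since \(x\otimes\varphi\ne0\), the conclusion follows from \eqref{hyp}.
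\end{proof}

The next lemma turns approximate solutions of linear equations into exact ones. By a {\em coordinate map} we mean a linear combination, with scalar coefficients, of the coordinate projections \(F^k\to F\).

\begin{lemma}\label{exact}
Let \(Y\subseteq F^k\) be a weak-\(\ast\) closed invariant subspace. Let \(P,Q,Q_n\) be coordinate maps restricted to \(Y\), the coefficients of \(Q_n\) converging to those of \(Q\). Assume that \(Q\ne0\) and \(\ker P\cap\ker Q=\{0\}\). If there are \(y_n\in Y\) with \(Py_n\in B\) and \(\|Q_ny_n\|\to0\), then there is \(g\in Y\) with \(Pg\in B\) and \(Qg=0\).
\end{lemma}

\begin{proof}
Choose \(\varepsilon_n>0\) with \(\varepsilon_n(1+\|y_n\|)\to0\). Put \(L_ng=(Q_ng/\varepsilon_n,g)\) and \(\mu_n=\mu(P,L_n)\). Then \(\mu_n\ge1/\|P\|\) and
\[
\varepsilon_n\mu_n\le\|Q_ny_n\|+\varepsilon_n\|y_n\|\to0 .
\]
Choose \(g_n\in Y\) with \(Pg_n\in B\) and \(\|L_ng_n\|\le2\mu_n\), so that \(\|Q_ng_n\|\to0\). Take limits along a free ultrafilter. If \(\lim\mu_n<\infty\), then \(g=\lim g_n\) is as required.

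Suppose that \(\lim\mu_n=\infty\), and write the limits in Lemma \ref{key} as \(h=(h^0,h')\) and \(\psi=(\psi^0,\psi')\). The vector \(h'=\lim g_n/\mu_n\) lies in \(Y\) and satisfies \(Ph'=Qh'=0\). Hence \(h'=0\). For every \(g\in Y\), equation \eqref{euler} gives
\[
\psi_n^0(Q_ng)=\varepsilon_n\mu_n\varphi_n(Pg)-\varepsilon_n\psi'_n(g)\to0 .
\]
Since \(Q_ng\to Qg\) in norm, \(\psi^0\) vanishes on the dense manifold \(QY\). Hence \(\psi^0=0\). Together with \(h'=0\), this contradicts Lemma \ref{key}.
\end{proof}

\begin{lemma}\label{graph}
There is a linear transformation \(T\) in \(F\), with invariant graph, such that for every \(n\ge1\) the domain \(D_n\) of \(T^n\) is dense and
\[
c_n=\inf\{\|p(T)x\|\colon x\in B\cap D_n,\ p\text{ monic of degree }n\}>0 .
\]
\end{lemma}

\begin{proof}
Since \(\A\) is proper and weakly closed, there is a nonzero annihilating tensor \(\sum_{i=1}^kx^i\otimes\varphi^i\) with all \(\varphi^i\) in \(E\subseteq F^*\). Take \(k\) minimal. Then \(k\ge2\), and the \(\varphi^i\) are linearly independent. The set
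\[
G=\Bigl\{g\in F^k\colon\sum_ig^i\otimes\varphi^i\text{ is annihilating}\Bigr\}
\]
is a nonzero, weak-\(\ast\) closed invariant subspace. By minimality, the coordinates of every nonzero \(g\in G\) are linearly independent. Thus \(Tg^1=g^2\) defines a linear transformation with invariant graph and without eigenvalues. Factoring into linear terms, we see that \(p(T)\) is injective on \(D_n\) for every nonzero polynomial \(p\) of degree at most \(n\).

Consider the weak-\(\ast\) closed invariant subspace
\[
Y_n=\{(g_1,\dots,g_n)\in G^n\colon g_j^2=g_{j+1}^1\text{ for }j<n\}.
\]
The coordinate map \(P=g_1^1\) is a bijection of \(Y_n\) onto \(D_n\), and \(T^jP\) is the coordinate map \(g_j^2\) for \(1\le j\le n\).

The manifold \(D_1\) is dense. Suppose that \(D_n\) is dense. On \(Y_n\oplus G\), the coordinate map \(Q=g_n^2-g_{n+1}^1\) is nonzero and has kernel \(Y_{n+1}\). Fix an element of \(Y_n\) that \(P\) sends into \(B\). Since \(D_1\) is dense, we can make \(Q\) arbitrarily small in norm by choosing \(g_{n+1}\). Lemma \ref{exact} now gives \(Y_{n+1}\ne\{0\}\). Hence \(D_{n+1}\) is dense.

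Suppose that \(c_n=0\). Divide the polynomials of a minimizing sequence by the largest modulus of their coefficients, which is at least one, and pass to a subsequence. We get polynomials \(p_j\to p\ne0\) of degree at most \(n\), and \(x_j\in B\cap D_n\) with \(\|p_j(T)x_j\|\to0\). Lemma \ref{exact}, applied on \(Y_n\) to \(Q_j=p_j(T)P\) and \(Q=p(T)P\), gives \(x\in B\cap D_n\) with \(p(T)x=0\). This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In this proof \(P\) is always the inclusion of \(D_n\) in \(F\), and we omit it from the notation \(\mu(P,L)\). Choose a monic polynomial \(p_n\) of degree \(n\) such that the map \(T_n=p_n(T)/c_n\) on \(D_n\) satisfies \(1\le\mu(T_n)<2\). If \(m<n\), then \(c_n(T_n-T_m)\) is also a monic polynomial of degree \(n\) in \(T\). Hence
\begin{equation}\label{sep}
\mu(T_n-T_m)\ge1,\qquad m<n .
\end{equation}
Lemma \ref{dual} gives \(\varphi_n,\psi_n\) in the unit ball of \(F^*\) with \(\re\varphi_n(x_0)\ge1\) and \(\varphi_n=\psi_n\circ T_n\) on \(D_n\). Let \(\varphi\ne0\) and \(\psi\) be their limits along a free ultrafilter \(\mathcal U\). On the set of pairs \(\alpha=(m,n)\) with \(m<n\) we use the product ultrafilter, for which \(\lim_\alpha=\lim_{m\to\mathcal U}\lim_{n\to\mathcal U}\). Along it, \((\varphi_m,\psi_m)\) and \((\varphi_n,\psi_n)\) both tend to \((\varphi,\psi)\).

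For \(w\in D_n\) the tensor \(w\otimes\varphi_n-T_nw\otimes\psi_n\) is annihilating. Consequently, if \(w_\alpha\in D_n\), and if the families \(w_\alpha\) and \(T_nw_\alpha\) are bounded with limits \(w\) and \(y\), then
\begin{equation}\label{pair}
w\otimes\varphi-y\otimes\psi\in\N .
\end{equation}
The same holds with \(T_m\) in place of \(T_n\). Taking \(w_\alpha\in B\) with \(\|T_nw_\alpha\|\le2\), we deduce from \eqref{hyp} that \(\psi\ne0\).

Now let \(L_\alpha=(T_n,T_m)\) on \(D_n\), and put \(\mu_\alpha=\mu(L_\alpha)\ge1\). Choose \(x_\alpha\in B\cap D_n\) with \(\|L_\alpha x_\alpha\|\le2\mu_\alpha\), and put
\[
w=\lim_\alpha\frac{x_\alpha}{\mu_\alpha},\qquad y=\lim_\alpha\frac{T_nx_\alpha}{\mu_\alpha},\qquad y'=\lim_\alpha\frac{T_mx_\alpha}{\mu_\alpha}.
\]
Both \(y\) and \(y'\) satisfy \eqref{pair}. Subtracting gives \((y-y')\otimes\psi\in\N\), so \(y=y'\).

If \(\lim\mu_\alpha=\infty\), then \(w=0\), and \eqref{pair} forces \(y=y'=0\). This contradicts Lemma \ref{key} for the maps \(L_\alpha\). If \(\lim\mu_\alpha<\infty\), restrict \(\alpha\) to a member of the ultrafilter on which \(\mu_\alpha\) is bounded. Then \((T_n-T_m)x_\alpha\) is bounded and tends to zero. In view of \eqref{sep}, this contradicts Lemma \ref{key} for the maps \(T_n-T_m\).

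Thus \eqref{hyp} is false, which is the first assertion. The second holds because a point in the weak closure of a bounded subset of a reflexive space is the weak limit of a sequence from that subset.
\end{proof}

Suppose that \(E\) is reflexive. Applying Theorem \ref{main2} to \(\A^*\), we obtain weakly convergent sequences \(x^i_n\to x^i\) in \(E\) and \(\varphi^i_n\to\varphi^i\) in \(E^*\) such that
\begin{equation}\label{refl}
\sum_{i=1}^r\varphi_n^i(Ax_n^i)=0\quad(A\in\A),\qquad\sum_{i=1}^rx^i\otimes\varphi^i=x\otimes\varphi\ne0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{ineq}]
By \eqref{refl}, for all \(A\in\A\) and all \(n\),
\[
\varphi(Ax)=\sum_i\varphi^i_n\bigl(A(x^i-x^i_n)\bigr)+\sum_i\bigl(A^*(\varphi^i-\varphi^i_n)\bigr)(x^i).
\]
Take for \(u^i_n\) and \(v^i_n\) a large fixed multiple of \(x^i-x^i_n\) and of the vector that represents \(\varphi^i-\varphi^i_n\), respectively.
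\end{proof}

\noindent
The same identity, written with the nets of Theorem \ref{main2}, gives the second part of Theorem \ref{lom} on every Banach space.

\begin{proof}[Proof of Corollary \ref{dense}]
Suppose that the weak closure of \(\A\) is proper, so that \eqref{refl} holds. Put \(u_n^i=x^i_n-x^i\), and let \(B\) be a localizing ball as in the hypothesis. Products of doubly convergent sequences are doubly convergent. Also, \((X_nz_n)\) is weakly null whenever \((X_n)\) is doubly convergent and \((z_n)\) is weakly null.

We claim that for \(0\le l\le r\), after passing to a subsequence, there is a doubly convergent sequence \((A_n)\) in \(\A+\mathbb CI\), with limit \(A\), such that \(Ax\ne0\) and \(\|A_nu^i_n\|\to0\) for \(i\le l\). For \(l=0\) take \(A_n=I\). Given such a sequence for \(l<r\), choose \(C\in\A\) with \(CAx\) in the interior of \(B\). The vectors \(z_n=CA_nu_n^{l+1}\) are weakly null, and \(CAx+\varepsilon z_n\in B\) for a small fixed \(\varepsilon>0\). Along a subsequence there are doubly convergent \(X_n\in\A\), with limit \(X\), such that \(X_n(CAx+\varepsilon z_n)\) has a nonzero norm limit. Then \((X_nz_n)\) is norm convergent and weakly null. Hence \(\|X_nz_n\|\to0\) and \(XCAx\ne0\). The sequence \((X_nCA_n)\) proves the claim for \(l+1\).

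For \(l=r\) we have \(A_nx^i_n\to Ax^i\) in norm for all \(i\). Thus, for every \(C\in\A\),
\[
\varphi(CAx)=\lim_n\sum_i\varphi^i_n(CA_nx^i_n)=0 .
\]
Since \(Ax\ne0\) and \(\varphi\neq0\), this contradicts transitivity.
\end{proof}

The localization required in Corollary \ref{dense} passes to larger algebras. The following example shows that it can occur without compact operators.

\begin{example}
Split the basis \((e_i)_{i\ge1}\) of \(\ell^2\) into finite blocks with sizes \(d_k\to\infty\), and let \(\Pi_k\) be the corresponding projections. Let \((i_k,j_k)\) run through every pair of positive integers infinitely often, and define \(\Phi\colon\B(\ell^2)\to\ell^\infty\) by
\[
\Phi(X)_k=d_k^{-1}\operatorname{tr}(\Pi_kX)-2^{-i_k-j_k}\langle Xe_{i_k},e_{j_k}\rangle .
\]
Since \(\|\Phi(\sum\lambda_k\Pi_k)-\lambda\|\le\|\lambda\|/4\), the operators \(\sum\lambda_k\Pi_k\) are already mapped onto \(\ell^\infty\). So the weakly closed space \(\mathcal X=\ker\Phi\) is nonzero. Its members satisfy \(|\langle Xe_i,e_j\rangle|\le2^{i+j}\|X\|_e\), and hence zero is the only compact one.

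Fix \(0\ne X\in\mathcal X\) and a closed ball \(B\) disjoint from \(\ker X\). Let \(x_n\in B\) converge weakly to \(x\). If a subsequence converges in norm, use \(X_n=X\). Otherwise the projections \(\pi_n\) onto \(\mathbb C(x_n-x)\) tend to zero strongly. Since they have rank at most one, \(\|\Phi(X\pi_n)\|\to0\). By the open mapping theorem there are \(X_n\in\mathcal X\) with \(\|X_n-X(I-\pi_n)\|\to0\). This sequence is doubly convergent, and \(X_nx_n\to Xx\ne0\).

It follows that the matrices \(\bigl(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\bigr)\), \(X\in\mathcal X\), form a weakly closed algebra without nonzero compact operators, and that every transitive algebra containing it is weakly dense.
\end{example}

\section{Diagonal operators}\label{diag}
\noindent
Let \(T=\operatorname{diag}(z_j)\) act on \(\ell^2\), and let \(\mathcal R\) be the algebra of polynomials in \(T\). The weak closure of \(\ball(\mathcal R)\) is identified with a set \(\K\subseteq\ell^\infty\) that is absolutely convex, closed under products, and compact for pointwise convergence.

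\begin{lemma}\label{minimax}
If \(\mathcal R\) is localizing, then there are an index \(i\) and a number \(c>0\) such that for every \(\varepsilon>0\) some \(a\in\K\) satisfies \(|a_i|\ge c\) and \(\limsup_j|a_j|\le\varepsilon\).
\end{lemma}

\begin{proof}
Shrinking the localizing ball, we may assume that its center \(x_0\) has finite support \(I\). Let \(\rho\) be its radius. If the lemma fails, then for every \(k\ge1\) there is \(\varepsilon_k>0\) such that \(\limsup_j|a_j|>\varepsilon_k\) whenever \(a\in\K\) and \(|a_i|\ge1/k\) for some \(i\in I\).

Fix \(i\in I\), \(k\), and \(n>\max I\). Let \(a\) range over the compact convex set \(\{a\in\K\colon\re a_i\ge1/k\}\), and let \(p\) range over the finitely supported probability vectors on \(\{j\colon j>n\}\). The function \(\sum p_j|a_j|^2\) is convex and continuous in \(a\), and affine in \(p\). The minimax theorem \cite{fan} gives \(p=p^{i,k,n}\) such that \(\sum p_j|a_j|^2\ge\varepsilon_k^2/2\) for all these \(a\). By rotation, the same holds whenever \(a\in\K\) and \(|a_i|\ge1/k\). Put
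\[
p^n=\frac1{|I|}\sum_{i\in I}\sum_{k\ge1}2^{-k}p^{i,k,n},\qquad y_n=\rho\sum_j(p^n_j)^{1/2}e_j .
\]
Along a subsequence there are \(a^n\in\K\) such that \(a^n(x_0+y_n)\) has a nonzero limit in norm. The limit is supported on \(I\). So \(\|a^ny_n\|\to0\), and there are \(i\in I\) and \(k\) with \(|a^n_i|\ge1/k\) for large \(n\). But then \(\|a^ny_n\|^2\ge\rho^22^{-k-1}\varepsilon_k^2/|I|\), a contradiction.
\end{proof}

Let \(L\) be the polynomial hull of \(\sigma(T)\), so that \(\|p(T)\|=\max_L|p|\) for every polynomial \(p\). We need two classical facts \cite[Chapters II and VI]{gamelin}. First, for every \(\zeta\in\partial L\) there is a uniform limit \(g\) of polynomials on \(L\) with \(g(\zeta)=1\) and \(|g|<1\) elsewhere. Second, by the Farrell--Rubel--Shields theorem, an analytic function of modulus at most one on the interior of \(L\) is the pointwise limit there of polynomials of modulus at most one on \(L\).

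\begin{proof}[Proof of Theorem \ref{main3}]
Take \(i\) and \(c\) from Lemma \ref{minimax}. For \(\zeta\in\partial L\), let \(\chi_\zeta\) be the indicator of \(\{j\colon z_j=\zeta\}\). The functions \(g^n\) and \(((1-g)/2)^{1/n}\) show that \(\chi_\zeta\) and \(1-\chi_\zeta\) belong to \(\K\). Every \(a\in\K\) is constant on \(\{j\colon z_j=z_i\}\), so this set is finite by Lemma \ref{minimax}. If \(z_i\in\partial L\), then \(\chi_{z_i}\) is the required compact operator.

Otherwise \(z_i\) lies in a component \(D\) of the interior of \(L\), and \(D\) is simply connected. By Montel's theorem, every \(a\in\K\) has the form \(a_j=f(z_j)\) for \(z_j\in D\), with \(f\) in the unit ball of \(H^\infty(D)\). Conversely, given such an \(f\), the sequence equal to \(f(z_j)\) for \(z_j\in D\) and to zero elsewhere belongs to \(\K\). To see this, extend \(f\) by zero to the other components, take a cluster point in \(\K\) of the approximating polynomials, and multiply it successively by \(1-\chi_\zeta\) for the countably many eigenvalues \(\zeta\in\partial L\).

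We may therefore discard the points outside \(D\) and assume, after a conformal map, that \(D=\mathbb D\) and \(z_i=0\). We may also assume that infinitely many indices remain. We must find \(f\) in the unit ball of \(H^\infty(\mathbb D)\) with \(f(0)\ne0\) and \(f(z_j)\to0\).

Lemma \ref{minimax} gives \(f_k\) in that ball with \(|f_k(0)|\ge c\) and \(\limsup_j|f_k(z_j)|\le\exp(-4^k)\). A locally uniform cluster point \(f_\infty\) of \((f_k)\) is nonzero at the origin, and it vanishes at every cluster point of the sequence \((z_j)\) in \(\mathbb D\). Write \(f_k=B_kg_k\), where \(B_k\) is a Blaschke product and \(g_k\) has no zeros. Remove finitely many factors from \(B_k\) to obtain \(B_k'\) with \(|B'_k(0)|\ge1-2^{-k}\), and put \(h_k=B'_kg_k^{2^{-k}}\). Then \(|h_k|\le1\) and \(\prod_k|h_k(0)|>0\). So a cluster point \(h\) of the partial products of the \(h_k\) satisfies
\[
h(0)\ne0,\qquad|h|\le|h_k|\le|B'_kg_k|^{2^{-k}}\quad(k\ge1).
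\]
The removed factors tend to one in modulus at the boundary. Hence \(\limsup|h(z_j)|\le\exp(-2^k)\) for every \(k\), along any subsequence with \(|z_j|\to1\). The function \(f=f_\infty h\) is as required.

For the last assertion, let \(\Lambda\subseteq\mathbb D\setminus\{0\}\) be a Blaschke sequence that accumulates at every point of the circle, with Blaschke product \(B_\Lambda\). Let \((z_j)\) enumerate \(\Lambda\cup\{1-1/n\colon n\ge1\}\). Then \(L=\overline{\mathbb D}\), and \(\K\) consists of the sequences \((f(z_j))\) with \(f\) in the unit ball of \(H^\infty(\mathbb D)\). The function \((1-z)B_\Lambda(z)/2\) gives a nonzero compact member of \(\K\), so \(\mathcal R\) is localizing by \cite[Proposition 1.2]{LR}. A member of finite rank comes from a function that vanishes at all but finitely many of the points \(1-1/n\). These points violate the Blaschke condition, so the function is zero.
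\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} S. Ansari and P. Enflo, {\em Extremal vectors and invariant subspaces}, Trans. Amer. Math. Soc. 350 (1998), 539--558.

\bibitem{arveson} W. B. Arveson, {\em A density theorem for operator algebras}, Duke Math. J. 34 (1967), 635--647.

\bibitem{brown} S. W. Brown, {\em Lomonosov's theorem and essentially normal operators}, New Zealand J. Math. 23 (1994), 11--18.

\bibitem{claude} Claude (Anthropic), {\em A counterexample to the invariant subspace problem on \(\ell^2\)}, preprint, Hexagon 2612.00240v1, 2026.

\bibitem{fan} K. Fan, {\em Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{gamelin} T. W. Gamelin, {\em Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{LR} M. Lacruz and L. Rodr\'{\i}guez-Piazza, {\em Localizing algebras and invariant subspaces}, arXiv:1308.4995.

\bibitem{L73} V. I. Lomonosov, {\em Invariant subspaces for the family of operators which commute with a completely continuous operator}, Funct. Anal. Appl. 7 (1973), 213--214.

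\bibitem{L91} V. I. Lomonosov, {\em An extension of Burnside's theorem to infinite-dimensional spaces}, Israel J. Math. 75 (1991), 329--339.

\bibitem{LRT} V. I. Lomonosov, H. Radjavi and V. G. Troitsky, {\em Sesquitransitive and localizing operator algebras}, Integral Equations Operator Theory 60 (2008), 405--418.

\bibitem{MT} V. M\"uller and Y. Tomilov, {\em On the AI's solution to the hyperinvariant subspace problem}, arXiv:2612.00340.

\bibitem{openai} OpenAI, {\em Backward intertwiners and a transitive commutant}, preprint, github.com/openai/math, 2026.

\bibitem{RR} H. Radjavi and P. Rosenthal, {\em Invariant Subspaces}, Springer, 1973.

\bibitem{simonic} A. Simoni\v{c}, {\em An extension of Lomonosov's techniques to non-compact operators}, Trans. Amer. Math. Soc. 348 (1996), 975--995.

\bibitem{tao} T. Tao, {\em A motivated explanation of the negative solution to the invariant subspace problem}, arXiv:2612.21477.

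\bibitem{troitsky} V. G. Troitsky, {\em Minimal vectors in arbitrary Banach spaces}, Proc. Amer. Math. Soc. 132 (2004), 1177--1180.

\bibitem{VDN} D. V. Voiculescu, K. J. Dykema and A. Nica, {\em Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
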